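\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Feynman integrals on the bulk-point locus}
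\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Contact Witten diagrams are singular on a hypersurface in the space of $d+2$ points of the Lorentzian cylinder $\RR\times S^{d-1}$, the bulk-point locus. Maldacena, Simmons-Duffin and Zhiboedov showed for $d=2$ and $d=3$ that Landau diagrams on the cylinder cannot account for this singularity, and left higher dimensions open. We prove it in every dimension: the locus has a non-empty open subset in which almost every configuration admits no Landau diagram. At such a configuration every convergent massless Feynman integral is real analytic.
\end{abstract}
\maketitle

\section{Introduction}
A local interaction in anti-de Sitter space makes a boundary correlation function singular when its arguments are joined by light rays to one point of the bulk, at which momentum can be conserved \cite{GGP,HPPS}. This \emph{bulk-point singularity} is used as a test for bulk locality. For the test to be meaningful, ordinary perturbation theory on the boundary must be unable to produce the same singularity.

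Maldacena, Simmons-Duffin and Zhiboedov \cite{MSZ} phrased this as a question about Landau diagrams in position space. In $d=2$ and $d=3$ space-time dimensions they found bulk-point configurations that admit no Landau diagram on the boundary. Their argument does not extend to $d\geq4$, and so misses the dimension of $\mathcal N=4$ Yang--Mills theory. We are not aware of a later solution. In this article we obtain such configurations for every $d$ and for every possible number of incoming and outgoing points.

We draw on the work of Golz, Panzer and Schnetz \cite{GPS} on Euclidean Feynman integrals in position space. There, Schwinger parameters decouple the coordinates of the vertices. Each coordinate becomes a potential on one and the same electrical network, and the dimension only counts the copies. Real analyticity then follows because the Euclidean integrand majorizes its own analytic continuation. The first idea has a parallel in our induction on the dimension for Landau diagrams. We use the second to pass from Landau diagrams to the integrals themselves.

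\subsection{Feynman integrals on the cylinder}
Fix $d\geq2$ and let $M=\RR\times S^{d-1}$, with points $x=(\tau,y)$ and metric $-\dd\tau^2+\dd y^2$. For $0<\delta\leq\pi/2$ the function
\begin{equation}\label{eq:Q}
 Q_\delta(x,x')=2\cos\big(\ee^{-\ii\delta}(\tau-\tau')\big)-2\,y\cdot y'
\end{equation}
vanishes only for $x=x'$. It is positive elsewhere if $\delta=\pi/2$, and we define its powers by continuity in $\delta$.

Let $G$ be a graph with internal and external vertices and with edge weights $\nu_e\in\RR$. For pairwise distinct positions of the external vertices we set
\begin{equation}\label{eq:f}
 f_{G,\delta}=\Big(\prod_{v\ \mathrm{internal}}\int_M\frac{\ii\ee^{-\ii\delta}\,\dd\tau_v\,\dd y_v}{\pi^{d/2}}\Big)\prod_{e=\{v,v'\}}Q_\delta(x_v,x_{v'})^{-\nu_e}.
\end{equation}
We call $G$ \emph{convergent} if this integral converges at $\delta=\pi/2$ for all such positions. It then converges for all $\delta$, see Section~\ref{sec:analytic}. The time-ordered Lorentzian Feynman integral is the limit $\delta\to0$.

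\begin{ex}
We have $Q_{\pi/2}(x,x')=\ee^{-\tau-\tau'}\|\ee^{\tau}y-\ee^{\tau'}y'\|^2$. Suppose that the weights at each internal vertex add up to $d$. Then $f_{G,\pi/2}$ is a conformal Feynman integral in $\RR^d$ as in \cite{GPS}, up to a power of $\ee^{\tau}$ for each external vertex. Negative weights give numerators.
\end{ex}

\subsection{Landau diagrams}
The Schwinger trick replaces the propagators by the exponential of a multiple of $\sum_e\alpha_eQ_e$. Stationary points of this sum with $\alpha_e\geq0$ are classical scattering processes of massless particles \cite{Landau,ColemanNorton,MSZ}.

\begin{defn}\label{def:landau}
A \emph{Landau diagram} for a finite set of external points in $M$ is a non-empty finite collection of null geodesic segments of positive length. Each segment carries a non-zero future-directed tangent vector, its momentum, which is parallel along the segment. At every point of $M$ other than the external points, the segments that end there and the segments that begin there have the same total momentum.
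\end{defn}

Neither the number of segments nor the valence of the vertices is restricted, so the definition does not depend on a choice of theory. The following form of Landau's criterion covers coincident vertices, conjugate points and the infinite range of time.

\begin{thm}\label{thm:analytic}
Suppose that a configuration of distinct external points admits no Landau diagram. Then, for every convergent graph $G$, the configuration has a neighbourhood on which $f_{G,\delta}$ converges uniformly to a real analytic function as $\delta\to0$.
\end{thm}

The principle behind it, that the contour can be deformed unless the Landau equations have a solution, is classical. See \cite{Collins} for a treatment in momentum space.

\subsection{Bulk-point configurations}
Let $\ip{\cdot}{\cdot}$ be the form of signature $(-,+,\ldots,+)$ on $\RR^{1,d}$. For $n\in S^{d-1}$ we write $\hat n=(1,n)$.

\begin{defn}\label{def:bulk}
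Let $A,B\geq2$ and $d=A+B-2$. The set $\sB_{A,B}$ consists of all tuples of pairwise distinct unit vectors $n_1,\ldots,n_A,m_1,\ldots,m_B\in S^{d-1}$ such that the $\hat n_a$ and $\hat m_b$ span $\RR^{1,d}$ and
\begin{equation}\label{eq:conservation}
 \sum_{a}E_a\hat n_a=\sum_bE'_b\hat m_b\qquad\text{for some }E_a,E_b'>0.
\end{equation}
We identify such a tuple with the configuration of \emph{sources} $(-\pi/2,-n_a)$ and \emph{sinks} $(\pi/2,m_b)$ in $M$.
\end{defn}

The set $\sB_{A,B}$ is open in $(S^{d-1})^{d+2}$. All sources and sinks are null separated from the centre of anti-de Sitter space, and \eqref{eq:conservation} is momentum conservation there. The conformal images of $\sB_{A,B}$ form an open part of the hypersurface $\det Q_0(x_i,x_j)=0$. This is the bulk-point locus, on which contact Witten diagrams are singular \cite{GGP,MSZ}. Our main result is the following.

\begin{thm}\label{thm:main}
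For all $A,B\geq2$ there is a non-empty open set $\sU_{A,B}\subseteq\sB_{A,B}$ in which the configurations that admit a Landau diagram lie in a countable union of semialgebraic sets of positive codimension.
\end{thm}

Together with Theorem~\ref{thm:analytic} this gives:

\begin{cor}\label{cor:main}
At almost every configuration in $\sU_{A,B}$, the Lorentzian Feynman integrals of all convergent graphs are real analytic functions on a full neighbourhood in $M^{d+2}$. The neighbourhood may depend on the graph. In particular, in no dimension is a finite linear combination of such integrals singular along all of $\sB_{A,B}$.
\end{cor}

Landau diagrams are conformally invariant, so the same holds at all conformal images of these configurations.

\begin{remark}
The exceptional set in Theorem~\ref{thm:main} need not be empty. In Example~\ref{ex:chain} we construct Landau diagrams for infinitely many configurations in $\sU_{2,4}$, where $d=4$. We do not claim that almost every configuration in the whole of $\sB_{A,B}$ is free of Landau diagrams. Theorem~\ref{thm:main} concerns all graphs, whereas Corollary~\ref{cor:main} does not cover integrals that need renormalization.
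\end{remark}

\subsection{Null flows}
The map $(\tau,y)\mapsto(\tan\tau,y/\cos\tau)$ identifies the slab $|\tau|<\pi/2$ conformally with de Sitter space
\[
 \dS_d=\{X=(t,w)\in\RR^{1,d}\colon\ip XX=1\}.
\]
Its null geodesics are straight lines. We say that $X$ lies \emph{in the future of source $a$} if $\ip X{\hat n_a}\leq0$, and \emph{in the past of sink $b$} if $\ip X{\hat m_b}\geq0$.

To treat diagrams of all sizes at once we replace them by measures, in analogy with stationary varifolds \cite{Allard}. Let $\sN$ be the set of pairs $(X,p)$ with $X\in\dS_d$, $p=(1,u)$, $\|u\|=1$ and $\ip Xp=0$. Its time slices are compact. We write $\partial_p$ for the derivative in the direction $p$.

\begin{defn}\label{def:flow}
A \emph{null flow} for a configuration in $\sB_{A,B}$ is a measure $\mu=\mu_t\,\dd t$ on $\sN$, where $\mu_t$ is a probability measure on the slice at time $t$, such that
\begin{enumerate}
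\item[(F1)] $\int\ip p{\partial_pV}\,\dd\mu=0$ for all smooth maps $V\colon\dS_d\to\RR^{1,d}$ with compact support,
\item[(F2)] on the support of $\mu$, the point $X$ lies in the future of some source and in the past of some sink.
\end{enumerate}
\end{defn}

Multiplying $V$ by test functions of $t$, we obtain from (F1) that
\begin{equation}\label{eq:balance}
 \frac{\dd}{\dd t}\int\ip pV\,\dd\mu_t=\int\ip p{\partial_pV}\,\dd\mu_t
\end{equation}
as distributions, for every smooth $V$. The right-hand side vanishes if $V$ generates a boost. Hence
\begin{equation}\label{eq:Z}
 Z(\mu)=\int(w-tu)\,\dd\mu_t\in\RR^d
\end{equation}
does not depend on $t$. We call $\mu$ \emph{centred} if $Z(\mu)=0$.

\begin{thm}\label{thm:flow}
The set $\sU_{A,B}$ of configurations in $\sB_{A,B}$ that have no centred null flow is open and non-empty.
\end{thm}

This is the set in Theorem~\ref{thm:main}. The link between the two theorems is that a Landau diagram which persists on an open subset of $\sB_{A,B}$ must be centred.

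\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}
We first show that a null flow moves freely wherever only one source can reach it. Let
\[
 D_a=\{X\in\dS_d\colon\ip X{\hat n_c}>0\text{ for all }c\neq a\}.
\]

\begin{lem}\label{lem:free}
There is a number $t_0>0$, depending only on the sources, such that every point with $t\leq-t_0$ in the future of source $a$ lies in $D_a$. For every null flow $\mu$ there are measures $\kappa_a$ on the unit vectors $\beta\perp n_a$ such that, over $D_a$, the flow is the image of $\dd t\,\dd\kappa_a$ under
\begin{equation}\label{eq:lines}
 (t,\beta)\longmapsto\big((t,tn_a+\beta),\hat n_a\big).
\end{equation}
The sum $\kappa=\sum_a\kappa_a$ is a probability measure, and $Z(\mu)=\int\beta\,\dd\kappa$.
\end{lem}

\begin{proof}
If $X$ lies in the future of source $a$, then $w\cdot n_a\leq t$, while $\|w\|^2=1+t^2$. So $w/t\to n_a$ uniformly as $t\to-\infty$. Since the $n_a$ are distinct, this gives $t_0$. From $w\cdot u=t$ we also get $u\to n_a$.

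Choose a smooth bounded non-decreasing function $g$ that vanishes precisely on $(-\infty,0]$, and set $\varphi=\prod_{c\neq a}g(\ip X{\hat n_c})$. Then $\partial_p\varphi\leq0$, because $\ip p{\hat n_c}\leq0$. By \eqref{eq:balance} with $V=-\varphi\hat n_a$, the non-negative function
\[
 I(t)=\int\varphi\cdot(1-u\cdot n_a)\,\dd\mu_t
\]
is non-increasing. On the support of $\mu$, the function $\varphi$ vanishes outside the future of source $a$, so $I(t)\to0$ as $t\to-\infty$. Thus $I=0$, and $p=\hat n_a$ almost everywhere over $D_a$.

Now (F1) says that $\mu$ is invariant over $D_a$ under translation along the lines \eqref{eq:lines}. Each of them meets $D_a$ in a half-line that contains all times $t\leq-t_0$. This defines $\kappa_a$. The last statement follows by looking at $\mu_t$ for $t<-t_0$.
\end{proof}

Time reversal $(t,w,u)\mapsto(-t,w,-u)$ exchanges sources with sinks and preserves $Z$. So the lemma has a counterpart for sinks. In particular, $p=\hat m_b$ almost everywhere outside the pasts of the sinks other than $b$.

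\begin{lem}\label{lem:base}
For $d=2$, the configuration with $n_a=\pm e_1$ and $m_b=\pm e_2$ has no null flow.
\end{lem}

\begin{proof}
The sets $D_1$ and $D_2$ cover the region $t<0$. By Lemma~\ref{lem:free} and its counterpart, a flow satisfies $|w_1|=|t|$ for $t<0$ and $|w_1|=1$ for $t>0$. Let $g$ be a smooth function that equals $1$ on $[-\frac12,\frac12]$ and vanishes near $\pm1$. By \eqref{eq:balance} with $V=(g(w_1),0)$, the integral $\int g(w_1)\,\dd\mu_t$ is constant for $|t|<\frac14$. But it equals $1$ for $t<0$ and $0$ for $t>0$.
\end{proof}

For the induction step we add a spatial coordinate $z$ with unit vector $e_z$. We keep the sources, tilt the sinks, and add one sink:
\begin{equation}\label{eq:tilt}
 m_b^\eta=\sqrt{1-\eta^2}\,m_b+\eta e_z\quad(1\leq b\leq B),\qquad m_{B+1}^\eta=-e_z.
\end{equation}

\begin{prop}\label{prop:step}
If $(n,m)\in\sU_{A,B}$, then $(n,m^\eta)\in\sU_{A,B+1}$ for all sufficiently small $\eta>0$.
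\end{prop}

\begin{proof}
The old vectors span $\RR^{1,d}$. So the part of \eqref{eq:conservation} in $\RR^{1,d}$ keeps a positive solution after the tilt, and the $z$-component is solved by $E'_{B+1}=\eta\sum_{b\leq B}E'_b$. Hence $(n,m^\eta)\in\sB_{A,B+1}$ for small $\eta$.

Suppose that $(n,m^\eta)$ has a centred null flow $\mu$ for a sequence $\eta\to0$. We will produce a centred null flow for $(n,m)$. Write $X=(X',z)$ with $X'=(t,w')\in\RR^{1,d}$, and likewise $p=(p',p_z)$ and $\beta=(\beta',z)$. The coordinate $z$ is constant along the incoming lines \eqref{eq:lines}. For $|z|\leq1$ we put
\[
 \rho=\sqrt{1-z^2},\qquad\text{so that}\quad\ip{X'}{X'}=\rho^2\quad\text{and}\quad\|\beta'\|=\rho.
\]
Constants $C$ are independent of $\eta$.

\emph{Step 1: the current through each level of $z$ is small.}
At late times a fraction $E$ of the flow moves to the new sink, with $p_z=-1$ and $z\to-\infty$. The rest has $p_z=\eta$ and $z\to+\infty$. At early times $p_z=0$. If $h$ is smooth and $h'$ has compact support, then \eqref{eq:balance} with $V=h(z)e_z$ gives
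\[
 \int h'(z)\,p_z^2\,\dd\mu=(1-E)\,\eta\,h(+\infty)-E\,h(-\infty).
\]
The choice $h=1$ shows that $E=(1-E)\eta\leq\eta$. Therefore
\begin{equation}\label{eq:current}
 \text{the image of $p_z^2\,\mu$ under $z$ is $E\,\dd z$, with $E\leq\eta$.}
\end{equation}

\emph{Step 2: no incoming line is close to $z=-1$.}
Let $z_0=-1+\eta/8$, and consider a point with $z<z_0$ and $\frac14<t<\frac12$. If it were in the past of a tilted sink, we would have $\|w'\|\geq t+\eta|z|$. Since $\|w'\|^2=1+t^2-z^2$, this would give
\[
 \tfrac14\eta>1-z^2\geq2t\eta|z|>\tfrac7{16}\eta,
\]
which is false. By Lemma~\ref{lem:free} for sinks, the flow can only have $p=(1,-e_z)$ at such points. Then $\ip Xp=0$ forces $t=-z>\frac12$. So $\mu$ has no mass in this region.

Let $h$ be smooth, with $h=0$ for $z\geq z_0$ and $h'>0$ for $z<z_0$. The function $\int h(z)p_z\,\dd\mu_t$ is non-decreasing by \eqref{eq:balance}. It vanishes at early times and for $\frac14<t<\frac12$. Hence $p_z=0$ almost everywhere on $\{z<z_0,\ t<\frac12\}$. Now \eqref{eq:balance} with $V=(h(z),0)$ shows that $\int h(z)\,\dd\mu_t$ is constant for $t<\frac12$, and this constant is zero. Thus $\kappa$ is supported in $z\geq z_0$.

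For $z_0\leq z<0$ we have $\rho^2\geq\eta/8$, and for $0\leq z\leq1$ we have $z\geq1-\rho$. In both cases $z\geq1-6\rho/\sqrt\eta$. Since $\mu$ is centred, $\int z\,\dd\kappa=0$, and we conclude that
\begin{equation}\label{eq:E}
 \sE:=\int\rho\,\dd\kappa\geq\tfrac16\sqrt\eta.
\end{equation}
Set $r=\eta^{3/4}$. By \eqref{eq:current},
\[
 R:=\int_{\rho\geq r}\frac{p_z^2}{\rho^2}\,\dd\mu=E\int_{\rho\geq r}\frac{\dd z}{1-z^2}\leq C\eta\log\frac1\eta.
\]
Together with \eqref{eq:E} this gives
\begin{equation}\label{eq:small}
 (r+R)/\sE\longrightarrow0.
\end{equation}

\emph{Step 3: projection to $\dS_d$.}
For $|z|<1$ define
\[
 \bar X=X'/\rho\in\dS_d,\qquad\bar p=\rho\,\partial_p\bar X=p'-(\partial_p\rho)\bar X,\qquad\text{where}\quad\partial_p\rho=-zp_z/\rho.
\]
The vector $\bar p$ is tangent to $\dS_d$, and
\begin{equation}\label{eq:mass}
 \ip{\bar p}{\bar p}=\ip{\bar p}{p'}=-p_z^2/\rho^2.
\end{equation}
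It equals $p'$ if $p_z=0$. So it is always causal and future-directed, and its time component $\bar p^0$ is positive. When $\bar X$ ranges over a compact set,
\begin{equation}\label{eq:compact}
 |t|\leq C\rho\qquad\text{and}\qquad\|\bar p\|\leq C(1+|p_z|/\rho).
\end{equation}

Let $\chi=\chi_0(\rho/r)$, where $\chi_0$ is smooth and increases from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Put $\chi=0$ for $|z|\geq1$. We define $\bar\mu$ as the image of $\sE^{-1}\chi\,(\bar p^0)^2\mu$ under the map $(X,p)\mapsto(\bar X,k)$ with $k=\bar p/\bar p^0$. By \eqref{eq:mass} and \eqref{eq:small},
\begin{equation}\label{eq:almostnull}
 \int|\ip kk|\,\dd\bar\mu\leq R/\sE\longrightarrow0.
\end{equation}

Let $\bar V$ be a compactly supported tangent vector field on $\dS_d$, and set $V=\chi\rho\,\bar V(\bar X)$. Using $p'=\bar p+(\partial_p\rho)\bar X$ and $\ip{\bar X}{\partial_{\bar p}\bar V}=-\ip{\bar p}{\bar V}$, we find
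\[
 \ip p{\partial_pV}=\chi\,\ip{\bar p}{\partial_{\bar p}\bar V}+(\partial_p\chi)\,\rho\,\ip{\bar p}{\bar V}.
\]
The last term is supported where $r\leq\rho\leq2r$ and $|t|\leq Cr$. By \eqref{eq:compact} it is at most $C(1+p_z^2/\rho^2)$ in absolute value, so its integral is $O(r+R)$. From (F1) and \eqref{eq:small} we obtain
\begin{equation}\label{eq:almostF1}
 \int\ip k{\partial_k\bar V}\,\dd\bar\mu\longrightarrow0.
\end{equation}

\emph{Step 4: the limit.}
Write $\bar X=(\bar t,\bar w)$. The sources do not depend on $\eta$, and $\ip X{\hat n_a}=\rho\ip{\bar X}{\hat n_a}$. So $\bar\mu$ is supported in the union of the futures of the sources, and Lemma~\ref{lem:free} describes it for $\bar t\leq-t_0$. There it consists of the lines $\bar w=\bar tn_a+\beta'/\rho$, with weight $\sE^{-1}\chi\rho\,\dd\kappa_a\,\dd\bar t$. Since $(1-\chi)\rho\leq2r$ and $\int\beta'\,\dd\kappa=0$, we have
\begin{equation}\label{eq:early}
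 \sE^{-1}\int\chi\rho\,\dd\kappa\longrightarrow1\qquad\text{and}\qquad\sE^{-1}\int\chi\beta'\,\dd\kappa\longrightarrow0.
\end{equation}

For a test function $\varphi$, the field $\bar V=\varphi(\bar t)\big((1,0)+\bar t\bar X\big)$ is tangent and satisfies $\ip k{\partial_k\bar V}=-\varphi'(\bar t)+\bar t\varphi(\bar t)\ip kk$. So \eqref{eq:almostnull} and \eqref{eq:almostF1} give $\int\varphi'(\bar t)\,\dd\bar\mu\to0$. Every test function of $\bar t$ is the sum of such a derivative and a test function supported in $\bar t<-t_0$. Hence, by \eqref{eq:early}, the time marginal of $\bar\mu$ tends to $\dd\bar t$. In particular the measures $\bar\mu$ are locally bounded, and a subsequence converges weakly to a measure $\mu_*$ with this marginal.

By \eqref{eq:almostnull}, the vector $k$ is null on the support of $\mu_*$. Condition (F1) holds for tangent fields by \eqref{eq:almostF1}. For normal fields $\varphi\bar X$ its integrand vanishes identically.

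It remains to check the condition on sinks in (F2). If $X$ lies in the past of the tilted sink $b$ and $\rho\geq r$, then
\[
 \bar t\leq\sqrt{1-\eta^2}\;\bar w\cdot m_b+\eta^{1/4}.
\]
In the limit this says that $\bar X$ lies in the past of sink $b$. Almost everywhere else $p_z=-1$, so $(\bar p^0)^2\leq Cp_z^2/\rho^2$ by \eqref{eq:compact}. This part contributes at most $CR/\sE\to0$ to the mass of a compact set.

Thus $\mu_*$ is a null flow for $(n,m)$. It is centred by \eqref{eq:early}, which contradicts $(n,m)\in\sU_{A,B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Consider a sequence of configurations with centred null flows which converges in $\sB_{A,B}$. The flows all have time marginal $\dd t$, so a subsequence converges weakly. The conditions (F1), (F2) and $Z=0$ pass to the limit. Hence $\sU_{A,B}$ is open.

By Lemma~\ref{lem:base}, the set $\sU_{2,2}$ is non-empty. Proposition~\ref{prop:step} allows us to increase $B$, and its time reverse allows us to increase $A$.
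\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Consider a Landau diagram for a configuration in $\sB_{A,B}$. By conservation of energy, each non-external endpoint has both an incoming and an outgoing segment. Following the segments forward and backward, we reach a sink and a source. So all non-external endpoints lie in the slab $|\tau|<\pi/2$. No segment joins a source directly to a sink, because $n_a\neq m_b$.

Null geodesics and their momentum covectors are conformally invariant. We therefore obtain a finite directed graph with vertices $X_v\in\dS_d$ and the following data:
\begin{itemize}
\item Each edge $e$ from $v$ to $v'$ has a Schwinger parameter $\alpha_e>0$. Its momentum $\alpha_e(X_{v'}-X_v)$ is null and future-directed.
\item Each incoming leg $j$ at a vertex $v$ has momentum $p_j=E_j\hat n_a$ for some source $a$, with $E_j>0$ and $\ip{X_v}{\hat n_a}=0$.
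\item Each outgoing leg $j$ at a vertex $v$ has momentum $p_j=E_j\hat m_b$ for some sink $b$, with $E_j>0$ and $\ip{X_v}{\hat m_b}=0$.
\item Momentum is conserved at every vertex.
\end{itemize}
The last condition is Kirchhoff's law with conductances $\alpha_e$, for each coordinate separately. In this language \eqref{eq:current} says that the same current passes through all equipotentials.

Normalize the total incoming energy to $1$, and put on each edge and leg the measure $\dd t$ times its energy. Their sum $\mu$ satisfies (F1) by momentum conservation. It satisfies (F2) because $\ip X{\hat n_a}$ and $\ip X{\hat m_b}$ are non-increasing along future-directed lines. So $\mu$ is a null flow, and
\begin{equation}\label{eq:Zdiagram}
 Z(\mu)=\sum_{j\ \mathrm{incoming}}E_j\big(w_{v(j)}-t_{v(j)}n_{a(j)}\big).
\end{equation}

\begin{lem}\label{lem:variation}
Suppose that, for a fixed graph with labelled legs, the data above are $C^1$ functions on an open subset of $\sB_{A,B}$. Then the associated null flows are centred.
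\end{lem}

\begin{proof}
For $\ell\in\RR^d$ let $K(t,w)=(\ell\cdot w,t\ell)$ be the generator of a boost. Keep the sinks fixed and move the sources so that $\hat n_a(\theta)$ is proportional to $\ee^{\theta K}\hat n_a$. A dot denotes the derivative at $\theta=0$. Pair momentum conservation at $v$ with $\dot X_v$ and sum over $v$. This gives
\[
 \sum_e\alpha_e\ip{\dot X_{v'}-\dot X_v}{X_{v'}-X_v}
 +\sum_{j\ \mathrm{incoming}}\ip{\dot X_{v(j)}}{p_j}
 -\sum_{j\ \mathrm{outgoing}}\ip{\dot X_{v(j)}}{p_j}=0.
\]
The first sum vanishes because the edges stay null. The third vanishes because $\ip{X_v}{\hat m_b}$ stays zero. For an incoming leg, differentiating $\ip{X_v}{\ee^{\theta K}\hat n_a}=0$ gives $\ip{\dot X_v}{p_j}=-\ip{X_v}{Kp_j}$. By \eqref{eq:Zdiagram}, the second sum is therefore $-\ell\cdot Z(\mu)$. Since $\ell$ is arbitrary, $Z(\mu)=0$.
\end{proof}

We use three standard facts about semialgebraic sets \cite{BCR}. Their projections are semialgebraic. A surjective semialgebraic map has a semialgebraic section. A semialgebraic map on an open set is $C^1$ on a dense open subset.

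\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\sU_{A,B}$ from Theorem~\ref{thm:flow}. There are countably many directed graphs $\Gamma$ with labelled legs. For each of them the conditions above are polynomial equations and inequalities. So the set $N_\Gamma\subseteq\sB_{A,B}$ of configurations for which they have a solution is semialgebraic.

Suppose that the interior of $N_\Gamma$ meets $\sU_{A,B}$. Then there is a $C^1$ family of solutions on a non-empty open subset of $\sU_{A,B}$. Lemma~\ref{lem:variation} gives centred null flows there, which is impossible. Hence $N_\Gamma\cap\sU_{A,B}$ lies in the complement in $N_\Gamma$ of its interior. This is a semialgebraic set of positive codimension.
\end{proof}

\begin{ex}\label{ex:chain}
Apply Proposition~\ref{prop:step} twice to the configuration of Lemma~\ref{lem:base}, first with a fixed small $\eta_1$ and then with $\eta$. For all small $\eta$ we get a point of $\sU_{2,4}$, with $n_a=\pm e_1$ and sinks
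\begin{gather*}
 m_{1,2}=\sqrt{1-\eta^2}\,\Big(\!\pm\sqrt{1-\eta_1^2}\,e_2+\eta_1e_3\Big)+\eta e_4,\\
 m_3=-\sqrt{1-\eta^2}\,e_3+\eta e_4,\qquad m_4=-e_4.
\end{gather*}
We show that it admits a Landau diagram for a sequence $\eta\to0$.

The vectors $m_1$ and $m_2$ have the same projection to the plane of $e_3,e_4$. Write it as $\lambda(e_3\cos\theta+e_4\sin\theta)$ with $0<\lambda<1$ and $0<\theta<\pi/2$. Parametrize the unit circle of this plane by $y(\phi)=e_3\cos(\theta-\phi)+e_4\sin(\theta-\phi)$. At $\tau=0$, any point of the circle can absorb equal energies from the two sources and emit them in the two directions along the circle.

For $|\phi|<\pi/2$ let $\tau(\phi)=\arcsin(\lambda\cos\phi)$. The point $(\tau(\phi),y(\phi))$ is null separated from the sinks $1$ and $2$. Two particles of equal energy sent from there to these sinks have a timelike total momentum whose spatial part is tangent to the circle. It can thus be supplied by two particles that run along the circle, starting from $\phi\mp\tau(\phi)$ at time $0$. The map $g\colon\phi-\tau(\phi)\mapsto\phi+\tau(\phi)$ is a homeomorphism of $[-\pi/2,\pi/2]$. It fixes the endpoints and moves all other points to the right.

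A particle emitted in the negative direction from $\phi_0=\theta+\arcsin\eta-\pi/2$ reaches sink $3$. A particle emitted in the positive direction from $\theta$ reaches sink $4$. If $g^j(\phi_0)=\theta$, we can therefore choose the energies successively along the chain $\phi_0,g(\phi_0),\ldots,g^j(\phi_0)$ and obtain a Landau diagram. For fixed $\eta$ we have $g^j(\phi_0)>\theta$ when $j$ is large. For fixed $j$ we have $g^j(\phi_0)\to-\pi/2$ as $\eta\to0$. By continuity, equality occurs for arbitrarily small $\eta$.
\end{ex}

\section{Proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}
As in \cite[Section~3]{GPS}, we use that an integral is holomorphic in a parameter if its integrand is holomorphic and has a locally uniform integrable majorant. Our majorants are built from
\[
 \omega_s(x,x')=\min\{1,\dist(x,x')\}^2\,\ee^{s|\tau-\tau'|}\qquad(s>0),
\]
where $\dist$ refers to the metric $\dd\tau^2+\dd y^2$. We write $\asymp$ for bounds in both directions up to constants. For any $\lambda\in\CC$ with $\IM\lambda=-s<0$,
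\begin{equation}\label{eq:undeformed}
 \big|2\cos\big(\lambda(\tau-\tau')\big)-2\,y\cdot y'\big|\asymp\omega_s(x,x').
\end{equation}
Indeed, the cosine of a non-real number never lies in $[-1,1]$, and the quadratic term at the diagonal has no non-trivial real zero because $\lambda^2\notin[0,\infty)$.

So $\prod_e\omega_1^{-\nu_e}$ is integrable if $G$ is convergent. By rescaling $\tau$, the same holds for every $s>0$, and \eqref{eq:f} converges for all $\delta$. For $s_1\leq s\leq s_2$ the product $\prod_e\omega_s^{-\nu_e}$ is bounded by the sum of its values at $s_1$ and $s_2$.

Let $W=(W^\tau,W^y)$ be a vector field on $M$. Along a null geodesic $\tau\mapsto(\tau,y(\tau))$ put $H=W^\tau-W^y\cdot\dd y/\dd\tau$. For a segment $\gamma$ over $[\tau_0,\tau_1]$ we define
\[
 S(W,\gamma)=\frac{H(\tau_1)-H(\tau_0)}{\tau_1-\tau_0}.
\]
We also allow \emph{degenerate} segments, which consist of a point and a null direction. For these $S$ is the derivative of $H$. Then $S$ is continuous in $\gamma$, and $S(\tau\partial_\tau,\gamma)=1$.

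Fix the external points and choose $L$ such that they lie in $|\tau|<L$. Let $\psi$ be smooth and non-decreasing, with $\psi=0$ on $[-L,L]$ and $\psi'=1$ for $|\tau|\geq2L$. We write $\bx$ for the positions of the internal vertices.

\begin{lem}\label{lem:field}
There are vector fields $Y_0^\bx=\psi(\tau)\partial_\tau+V^\bx$ on $M$ with the following properties.
\begin{enumerate}
\item The field $V^\bx$ depends smoothly on $\bx$, within a finite-dimensional space of compactly supported fields that vanish at the external points. It is independent of $\tau_v$ where $|\tau_v|\geq4L$.
\item We have $S(Y_0^\bx,\gamma)>0$ for every null segment $\gamma$, degenerate or not, whose endpoints are positions of vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\bx$, and let $P\subset M$ be the finite set of positions of all vertices. The non-degenerate null segments with endpoints in $P$ form a compact set. For each of them, $H(\tau_1)-H(\tau_0)$ is a linear form in the values of a field at the non-external points of $P$, the values at the external points being zero. A vanishing convex combination of these forms would be a Landau diagram. So their compact convex hull does not contain zero, and we can choose values that make all of them positive.

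Extend these values to a compactly supported field $V$ that has the same covariant derivative as $\tau\partial_\tau$ at each point of $P$. Then $S(V,\gamma)>0$ for the degenerate segments as well. By compactness, the same $V$ works for all positions near $\bx$. A partition of unity on the compact set $\{|\tau_v|\leq4L\text{ for all }v\}$ gives a smooth family of such fields.

We extend this family to all $\bx$ by first applying to each $\tau_v$ a smooth monotone map that is the identity on $[-3L,3L]$ and equals $\pm4L$ for $\pm\tau\geq4L$. Positivity persists for segments inside $|\tau|\leq3L$, and $S(\psi\partial_\tau,\gamma)\geq0$ always. For all other segments $S(\psi\partial_\tau,\gamma)\geq\frac15$, while $S(V^\bx,\gamma)$ is uniformly bounded. So it suffices to multiply $V^\bx$ by a small positive constant.
\end{proof}

Choose compactly supported real fields $Y_1,\ldots,Y_J$ whose values at the external points form a basis of the sum of the tangent spaces there. For $\zeta=(\zeta_0,\zeta')\in\CC\times\CC^J$ put $Y=\zeta_0Y_0^\bx+\sum_{j\geq1}\zeta_jY_j$. We move each vertex $(\tau,y)$ to the complex point
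\begin{equation}\label{eq:contour}
 \tilde\tau=\ee^{-\ii\delta}(\tau+Y^\tau),\qquad\tilde y=\frac{y+Y^y}{\sqrt{1+Y^y\cdot Y^y}}.
\end{equation}
For two vertices at $x$ and $x'$ we set $\tilde Q=2\cos\Delta-2\,\tilde y\cdot\tilde y'$ with $\Delta=\tilde\tau-\tilde\tau'$.

For $c>0$, let $\sD$ be the set of all $(\delta,\zeta)$ with $\delta\geq0$ such that, for some $\varepsilon\geq0$,
\[
 0<\sigma:=\delta+\varepsilon<c\qquad\text{and}\qquad\|(\zeta_0+\ii\varepsilon,\zeta')\|<c\sigma.
\]
This set is convex, and its slices at fixed $\delta$ are open.

\begin{lem}\label{lem:majorant}
If $c$ is small enough, then $|\tilde Q|\asymp\omega_s(x,x')$ with $s=-\IM\big(\ee^{-\ii\delta}(1+\zeta_0)\big)>0$. The bounds are uniform in $\bx$ and locally uniform on $\sD$.
\end{lem}

\begin{proof}
We have $s/\sigma\to1$ as $c\to0$, and uniformly in $\bx$,
\begin{equation}\label{eq:imaginary}
 \IM\Delta=-s(\tau-\tau')+O(\sigma),\qquad\IM\tilde y=O(\sigma).
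\end{equation}
This gives the bounds for large $|\tau-\tau'|$. If $x$ and $x'$ both lie in the far future, or both in the far past, the bounds follow from \eqref{eq:undeformed}. The remaining pairs lie in a compact set. By Lemma~\ref{lem:field}\,(1) we may assume that all other vertices do too. It therefore suffices to show that $\tilde Q/\dist(x,x')^2$ has no zero, where for $x=x'$ we include its limits in all directions.

Suppose that there are zeros for a sequence $c\to0$. We use the following observation. If $\xi=(\xi^0,\vec\xi\,)\in\CC^{1+d}$ satisfies $\ip\xi\xi=0$, then
\begin{equation}\label{eq:nottimelike}
 |\IM\xi^0|\leq\|\IM\vec\xi\,\|.
\end{equation}
To see this, subtract the real part of $(\xi^0)^2=\vec\xi\cdot\vec\xi$ from the inequality $|\xi^0|^2\leq\|\vec\xi\,\|^2$. For each integer $j$ the vector
\[
 \xi_j=\Big(2\sin\frac{\Delta-j\pi}2,\ \tilde y-(-1)^j\tilde y'\Big)
\]
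satisfies $\ip{\xi_j}{\xi_j}=(-1)^j\tilde Q$. Applying \eqref{eq:nottimelike} to $\xi_0$ and $\xi_1$ shows that $\sinh(\IM\Delta/2)=O(\sigma)$ at a zero. By \eqref{eq:imaginary}, the difference $\tau-\tau'$ stays bounded, and by \eqref{eq:undeformed} so do $\tau$ and $\tau'$.

We pass to a subsequence along which all vertices and the ratio $\delta/\sigma$ converge. On compact sets, and in the $C^1$ norm, \eqref{eq:contour} then reads
\[
 (\tilde\tau,\tilde y)=(\tau,y)-\ii\sigma W+o(\sigma),
\]
where $W$ is a convex combination of $\tau\partial_\tau$ and the limit of $Y_0^\bx$. From now on $x$ and $x'$ denote the limit points. They satisfy $\cos(\tau-\tau')=y\cdot y'$, and $S(W,\gamma)>0$ for every null segment $\gamma$ between them. There are three cases.

\emph{Case 1: $\tau-\tau'\notin\pi\mathbb Z$.} There is exactly one such segment, and expansion to first order gives
\[
 \IM\tilde Q/\sigma\longrightarrow2(\tau-\tau')\sin(\tau-\tau')\,S(W,\gamma)\neq0.
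\]
This contradicts $\tilde Q=0$.

\emph{Case 2: $\tau-\tau'=j\pi$ with $j\neq0$.} Then $y=(-1)^jy'$, and $-\IM\xi_j/\sigma$ tends to
\[
 (v^0,\vec v\,)=\big(W^\tau(x)-W^\tau(x'),\ W^y(x)-(-1)^jW^y(x')\big).
\]
Every unit vector $u\perp y$ is the direction at $x$ of a null segment $\gamma_u$ between $x$ and $x'$. Its direction at $x'$ is $(-1)^ju$. Hence $v^0-\vec v\cdot u=j\pi S(W,\gamma_u)$ has the same strict sign for all $u$. Since $\vec v\perp y$, it follows that $|v^0|>\|\vec v\|$. This contradicts \eqref{eq:nottimelike}.

\emph{Case 3: $x=x'$.} Let $\xi$ be $\xi_0$ divided by the distance of the two points, or the corresponding directional limit if they coincide. Along a subsequence $\RE\xi$ tends to a non-zero tangent vector $k$, and $\IM\xi/\sigma\to-\partial_kW$. The real and imaginary parts of $\ip\xi\xi=0$ show that $k$ is null and that $\ip k{\partial_kW}=0$. For the degenerate segment $\gamma$ with direction $k$, this says that $S(W,\gamma)=0$, again a contradiction.
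\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
For $(\delta,\zeta)\in\sD$, let $F_\delta(\zeta)$ be the integral \eqref{eq:f} over the contour \eqref{eq:contour}. Its integrand is $\prod_e\tilde Q_e^{-\nu_e}$ times a Jacobian, which is bounded and holomorphic in $\zeta$. Since $\sD$ is convex, the powers are determined by continuation from $\zeta=0$. Lemma~\ref{lem:majorant} provides a locally uniform integrable majorant. So $F_\delta(\zeta)$ is continuous on $\sD$ and holomorphic in $\zeta$.

Let $\delta>0$. For small real $\zeta$, the map \eqref{eq:contour} without the factor $\ee^{-\ii\delta}$ is a diffeomorphism of the space of internal positions. It moves the external points to a configuration $x(\zeta')$ that does not depend on $\zeta_0$ or $\bx$, and $\zeta'\mapsto x(\zeta')$ is a real analytic chart. A change of variables gives
\begin{equation}\label{eq:change}
 F_\delta(\zeta)=f_{G,\delta}(x(\zeta'))\qquad\text{for small real $\zeta$.}
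\end{equation}
By the identity theorem, $\partial F_\delta/\partial\zeta_0$ vanishes identically.

The function $f_{G,\delta}$ is real analytic at every configuration of distinct points. This follows from the same construction with $\zeta_0=0$, which does not need Lemma~\ref{lem:field}. Indeed, for fixed $\delta>0$ we then have $\tilde Q=Q_\delta+O(\|\zeta'\|\omega_s)$, so \eqref{eq:undeformed} provides the majorant.

Now let $0<\delta<c/2$. By \eqref{eq:change} and the independence of $\zeta_0$,
\[
 f_{G,\delta}(x(\zeta'))=F_\delta(-\ii c/2,\zeta')
\]
for small real $\zeta'$. Both sides are real analytic, so the identity holds for all real $\zeta'$ with $\|\zeta'\|<c^2/2$. This ball does not depend on $\delta$. As $\delta\to0$, the right-hand side converges locally uniformly to the holomorphic function $F_0(-\ii c/2,\zeta')$.
\end{proof}

\end{document}
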